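\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=green!45!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\prv}{\operatorname{prev}}

\title{Range Queries for Permutation Patterns of Length Three:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a permutation, drawn as a set of $n$ points in the plane, and a pattern $\sigma$, we want a data structure that tells whether an axis-parallel rectangle contains a copy of $\sigma$. Ben-Eliezer and Even recently showed that for every pattern of length $3$ this can be done deterministically with $\tO(n)$ preprocessing and $\tO(1)$ query time. Their proof combines a reduction from rectangles to slabs, a data structure for slab queries, and a solver for acyclic constraint satisfaction problems.

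We give a short proof that uses only planar range-minimum queries. For the pattern $132$, we list $O(n\log n)$ copies in advance. An exchange argument shows that if a rectangle contains any copy, then either it contains a listed one, or one is found by $O(\log n)$ extreme-point queries. For all six patterns of length $3$ we obtain $O(n\log^2 n)$ preprocessing and $O(\log^2 n)$ query time.
\end{abstract}

\section{Introduction}

Permutation Pattern Matching (PPM) is the problem of deciding whether a permutation $\pi:[n]\to[n]$ has a subsequence whose entries are ordered like those of a given pattern $\sigma$. Such a subsequence is a \emph{copy} of $\sigma$. The problem is NP-complete in general~\cite{BBL98} and takes linear time for each fixed pattern~\cite{GM14}.

In the preprocessing-query version, the permutation is given in advance as the point set $P=\{(i,\pi(i)):i\in[n]\}$. A query is an axis-parallel rectangle $Q$, and the answer $\ind_\sigma(Q)$ says whether $P\cap Q$ contains a copy of $\sigma$. For $|\sigma|=1$ this is range emptiness. For $|\sigma|=2$, Ben-Eliezer, Mitrovi\'c and Srivastava~\cite{BMS26} achieved $\tO(n)$ preprocessing and $\tO(1)$ query time, where $\tO$ suppresses factors polylogarithmic in $n$. Ben-Eliezer and Even~\cite[Theorem~1]{BE26} proved the same bounds for $|\sigma|=3$.

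\subsection{Our Contributions}

We give a new proof of the theorem of Ben-Eliezer and Even, with explicit logarithmic factors.

\begin{theorem}\label{thm:main}
Let $\sigma$ be any pattern of length $3$. A permutation of length $n$ can be preprocessed deterministically in $O(n\log^2 n)$ time so that $\ind_\sigma(Q)$ can be computed in $O(\log^2 n)$ time for every axis-parallel rectangle $Q$.
\end{theorem}

The only outside tool is the classical range tree. The proof does not use a rectangle-to-slab reduction, a separate structure for slab queries or for patterns of length $2$, or constraint satisfaction. It concerns single-rectangle detection only; we do not reprove the results of~\cite{BE26} on multi-rectangle queries and counting.

\subsection{Technical Overview}

Up to reflection, the patterns are $123$ and $132$, and the difficulty lies in $132$. Cut $Q$ into $O(\log n)$ canonical horizontal slabs and write a copy of $132$ as $(p,q,r)$, from left to right. The troublesome copies have $p$ and $r$ in one slab and $q$ in a higher one. Deciding whether two \emph{prescribed} slabs contain such a copy is as hard as online set disjointness~\cite{BE26}.

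\paragraph{The Earlier Proof.}
Ben-Eliezer and Even get around this by cutting $Q$ in both directions and examining the $O(\log^6 n)$ triples of cells of the resulting grid. A triple inside one row or column is relaxed to a slab query. Slab queries are answered from tables built by coordinate compression and binary search with $21$-queries. Every other triple becomes an acyclic constraint satisfaction problem, which is solved using a decomposition along cuts of size one and a data structure for monotone patterns.

\paragraph{Storing the Troublesome Copies.}
We cut in one direction only and precompute the troublesome copies. Any copy in $Q$ can be exchanged for one in which $p$ and $r$ are consecutive in height among the points of $Q$. If these two points lie in different slabs, they are the points of $Q$ nearest to a slab boundary on its two sides, so we can look them up. If they lie in the same slab $S$, let $s$ be the first point of $S$ after $p$ that is higher than $p$. Then $p$ and $s$ belong to a copy in $Q$, and the best third point for this pair does not depend on $Q$. Hence two stored copies for each pair $(p,S)$ suffice. This is consistent with the set-disjointness barrier, because the exchanges keep the copy inside $Q$ but need not keep $q$ in a prescribed slab.

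\subsection{Related Work}

\paragraph{Pattern range queries.}
The closest work is~\cite{BE26}, from which we take the principle that a copy may be traded for any other copy in $Q$. The use of extreme points on the two sides of a separating line goes back to the algorithm for patterns of length $2$~\cite{BMS26}, as presented in~\cite{BE26}.

\paragraph{Adjacent entries and candidate pairs.}
The first exchange step (Claim~\ref{claim:tight}) is, up to a symmetry of the square, a lemma of Claesson~\cite[Lemma~2]{Cla01}. We include its short proof. Storing a small set of candidates and searching for one inside the query range is a standard method for range closest-pair queries; see~\cite{BS18,XLRJ17}. What is new here is the choice of candidates for $132$ and the proof that they suffice (Lemma~\ref{lem:132}).

\paragraph{Monotone patterns.}
Increasing subsequences in a query rectangle were studied by Karthik and Rahul~\cite{KR26} and by di Gravina and Di Gregorio~\cite{GG26}. The latter also work with canonical horizontal slabs. Our treatment of $123$ is an elementary argument of the same kind, included to make the proof complete.

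\section{Preliminaries}

\subsection{Permutation Pattern Matching Definitions}

A point $p$ has coordinates $p.x$ and $p.y$, and we call $p.y$ its \emph{height}. Distinct points of $P$ differ in both coordinates. A \emph{point of} a region $R$ always means a point of $P\cap R$. We list copies from left to right. Thus a triple $(p,q,r)$ with $p.x<q.x<r.x$ is a copy of $123$ if $p.y<q.y<r.y$, and a copy of $132$ if $p.y<r.y<q.y$. Throughout, the query is $Q=[a,b]\times[c,d]$ with $a,b,c,d\in[n]$.

The reflections $x\mapsto n+1-x$ and $y\mapsto n+1-y$ map rectangles to rectangles. They and their composition take $132$ to $231$, $312$ and $213$, and either reflection takes $123$ to $321$. It is therefore enough to prove Theorem~\ref{thm:main} for $132$ and for $123$.

\subsection{Range Trees}

\begin{fact}[Range Minimum~\cite{GBT84}]\label{fact:rmq}
A multiset of $m\ge2$ weighted points in the plane can be preprocessed deterministically in $O(m\log m)$ time so that the following query takes $O(\log m)$ time: given an axis-parallel rectangle, possibly unbounded, return a member of minimum weight inside it, or report that there is none.
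\end{fact}

The structure is a range tree with fractional cascading and a one-dimensional range-minimum structure at each node. A plain range tree~\cite[Chapter~5]{BCKO08} storing subtree minima would also do, at the cost of one more logarithmic factor in each bound of Theorem~\ref{thm:main}.

We apply Fact~\ref{fact:rmq} to $P$ four times, with weights $\pm p.x$ and $\pm p.y$. This lets us find the leftmost, rightmost, lowest or highest point of any rectangle in $O(\log n)$ time. We call these \emph{extreme-point queries}.

\paragraph{Canonical Slabs.}
Halve $[n]$ recursively until only singletons remain. For each interval $J$ that arises, including $[n]$, we call $[n]\times J$ a \emph{slab}. Every point lies in $O(\log n)$ slabs, so
\begin{equation}\label{eq:size}
  \sum_S |P\cap S|=O(n\log n).
\end{equation}
The maximal slabs contained in $[n]\times[c,d]$ partition it. There are $O(\log n)$ of them, they can be found in $O(\log n)$ time, and we denote their set by $\CC(Q)$. If $S\in\CC(Q)$, then a point $p$ of $S$ lies in $Q$ exactly when $a\le p.x\le b$.

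\paragraph{Neighbors in a Slab.}
For a point $p$ of a slab $S$, define
\begin{align*}
  \nxt_S(p)&=\text{the leftmost point of $S$ that is above and to the right of $p$},\\
  \prv_S(p)&=\text{the rightmost point of $S$ that is below and to the left of $p$},
\end{align*}
whenever such points exist. Each is found by one extreme-point query.

\section{Single-Rectangle Queries for $132$ Patterns}

In this section we prove Theorem~\ref{thm:main} for $\sigma=132$. The algorithm has two ingredients, both shown in Figure~\ref{fig:cases}.

\paragraph{Candidates.}
Let $p$ be a point of a slab $S$ for which $s=\nxt_S(p)$ exists. We complete the pair $p,s$ to a copy of $132$ in two ways:
\begin{itemize}
  \item $(p,u,s)$, where $u$ is the lowest point of $P$ with $p.x<u.x<s.x$ and $u.y>s.y$;
  \item $(p,s,w)$, where $w$ is the leftmost point of $P$ with $p.y<w.y<s.y$ and $w.x>s.x$.
\end{itemize}
A triple is omitted if the required point does not exist. The triples obtained from all points $p$ of $S$ are the \emph{candidates} of $S$. There are at most $2|P\cap S|$ of them, and they do not depend on the query.

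\paragraph{The Crossing Test.}
For $S\in\CC(Q)$, let $p$ be the highest point of $Q$ below $S$, and let $r$ be the lowest point of $Q\cap S$. We say that $S$ \emph{passes the crossing test} if both exist and some point $q$ of $Q$ has $p.x<q.x<r.x$ and $q.y>r.y$.

\begin{lemma}\label{lem:132}
$\ind_{132}(Q)=1$ if and only if some slab $S\in\CC(Q)$ passes the crossing test or has a candidate that lies in $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $132$ using Lemma~\ref{lem:132}]
\textbf{Preprocessing.}
For each slab $S$ we compute its candidates, using at most three extreme-point queries per point of $S$. We represent a candidate $(p,q,r)$ by the pair $(p.x,r.x)$ with weight $q.y$, and apply Fact~\ref{fact:rmq} to the pairs of $S$. By~\eqref{eq:size}, the total time is $O(n\log^2 n)$.

\textbf{Queries.}
Let $S\in\CC(Q)$. The crossing test takes three extreme-point queries. The lowest point of a candidate $(p,q,r)$ of $S$ is $p$, and $p.y\ge c$ because $p\in S$. So the candidate lies in $Q$ exactly when $p.x\ge a$, $r.x\le b$ and $q.y\le d$. To see whether such a candidate exists, we find the minimum weight in $[a,\infty)\times(-\infty,b]$ and compare it with $d$. We spend $O(\log n)$ time on each of the $O(\log n)$ slabs.
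\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,font=\small,
    pt/.style={circle,fill=black,inner sep=1.4pt},
    found/.style={red!70!black,thick}]
  \begin{scope}
    \fill[blue!10] (-0.3,1.2) rectangle (3.8,2.2);
    \draw (0,0) rectangle (3.5,3.3);
    \node at (0.25,1.95) {$S$};
    \node at (3.25,3.05) {$Q$};
    \draw[found] (0.6,0.8)--(1.7,2.8)--(2.8,1.5);
    \node[pt,label=below:$p$] at (0.6,0.8) {};
    \node[pt,label=left:$q$] at (1.7,2.8) {};
    \node[pt,label=right:$r$] at (2.8,1.5) {};
    \node at (1.75,-0.4) {(1) $p\notin S$};
  \end{scope}
  \begin{scope}[xshift=4.9cm]
    \fill[blue!10] (-0.3,0.25) rectangle (3.8,1.6);
    \draw (0,0) rectangle (3.5,3.3);
    \node at (0.25,1.35) {$S$};
    \node at (3.25,3.05) {$Q$};
    \draw[found] (0.5,0.7)--(2.1,2.1)--(2.9,1.25);
    \node[pt,label=below:$p$] at (0.5,0.7) {};
    \node[pt,label=left:$q$] at (1.3,2.8) {};
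    \node[pt,label=above:$u$] at (2.1,2.1) {};
    \node[pt,label=below:{$s=r$}] at (2.9,1.25) {};
    \node at (1.75,-0.4) {(2) $p\in S$ and $s=r$};
  \end{scope}
  \begin{scope}[xshift=9.8cm]
    \fill[blue!10] (-0.3,0.25) rectangle (3.8,2.35);
    \draw (0,0) rectangle (3.5,3.3);
    \node at (0.25,2.1) {$S$};
    \node at (3.25,3.05) {$Q$};
    \draw[found] (0.5,0.7)--(1.2,1.9)--(2.2,1.55);
    \node[pt,label=below:$p$] at (0.5,0.7) {};
    \node[pt,label=above:$s$] at (1.2,1.9) {};
    \node[pt,label=left:$q$] at (1.8,2.8) {};
    \node[pt,label=above:$w$] at (2.2,1.55) {};
    \node[pt,label=below:$r$] at (2.9,1.1) {};
    \node at (1.75,-0.4) {(3) $p\in S$ and $s\ne r$};
  \end{scope}
\end{tikzpicture}
\caption{The three cases of Lemma~\ref{lem:132}. In each, $(p,q,r)$ is a copy with $p$ and $r$ consecutive in height, and the red path is a copy available to the algorithm.}
\label{fig:cases}
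\end{figure}

It remains to prove Lemma~\ref{lem:132}. We start by choosing a convenient copy.

\begin{claim}[{\cite[Lemma~2]{Cla01}}]\label{claim:tight}
If $Q$ contains a copy of $132$, then it contains a copy $(p,q,r)$ such that no point of $Q$ has height strictly between $p.y$ and $r.y$.
\end{claim}

\begin{proof}
Take a copy $(p,q,r)$ in $Q$ that minimizes $r.y-p.y$, and suppose that a point $z$ of $Q$ has $p.y<z.y<r.y$. If $z$ is left of $q$, then $(z,q,r)$ is a copy. If $z$ is right of $q$, then $(p,q,z)$ is a copy. Both contradict minimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:132}]
$(\Longleftarrow)$ A successful crossing test exhibits a copy in $Q$, and every candidate is a copy.

$(\Longrightarrow)$ Take $(p,q,r)$ from Claim~\ref{claim:tight}, and let $S\in\CC(Q)$ be the slab containing $r$.

\emph{Case 1: $p\notin S$.}
Since $p$ and $r$ are consecutive in height among the points of $Q$, the point $p$ is the highest point of $Q$ below $S$, and $r$ is the lowest point of $Q\cap S$. The point $q$ shows that $S$ passes the crossing test.

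In the other cases $p\in S$. Then $r$ is a point of $S$ above and to the right of $p$, so $s=\nxt_S(p)$ exists and $p.x<s.x\le r.x$. In particular, $s$ lies in $Q$.

\emph{Case 2: $p\in S$ and $s=r$.}
The point $q$ satisfies the conditions in the definition of $u$. Hence $u$ exists and $u.y\le q.y\le d$, so the candidate $(p,u,s)$ lies in $Q$.

\emph{Case 3: $p\in S$ and $s\ne r$.}
The point $s$ of $Q$ is higher than $p$, so by Claim~\ref{claim:tight} it is also higher than $r$. As $s$ is left of $r$, the point $r$ satisfies the conditions in the definition of $w$. Hence $w$ exists and $w.x\le r.x\le b$, so the candidate $(p,s,w)$ lies in $Q$.
\end{proof}

\section{Single-Rectangle Queries for $123$ Patterns}

We finish the proof of Theorem~\ref{thm:main} by treating $\sigma=123$. Here we search for the middle point of a copy. For a point $q$ of a slab $S$, let $\lambda_S(q)$ and $\rho_S(q)$ be the $x$-coordinates of $\prv_S(q)$ and $\nxt_S(q)$, with default values $0$ and $n+1$ if these points do not exist. For $S\in\CC(Q)$, let $\alpha$ be the $x$-coordinate of the leftmost point of $Q$ below $S$, with default $n+1$. Let $\beta$ be the $x$-coordinate of the rightmost point of $Q$ above $S$, with default $0$.

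\begin{lemma}\label{lem:123}
A point $q$ of $S\in\CC(Q)$ is the middle point of a copy of $123$ in $Q$ if and only if
\begin{equation}\label{eq:123}
  \bigl(\lambda_S(q)\ge a\ \text{ or }\ q.x>\alpha\bigr)
  \quad\text{and}\quad
  \bigl(\rho_S(q)\le b\ \text{ or }\ q.x<\beta\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $123$ using Lemma~\ref{lem:123}]
\textbf{Preprocessing.}
For each slab $S$ we form four planar multisets, to which each point $q$ of $S$ contributes, respectively,
\[
  (\lambda_S(q),\rho_S(q)),\qquad(\lambda_S(q),q.x),\qquad(q.x,\rho_S(q)),\qquad(q.x,q.x).
\]
We apply Fact~\ref{fact:rmq} to each multiset, with all weights zero. By~\eqref{eq:size}, the total time is $O(n\log^2 n)$.

\textbf{Queries.}
For each $S\in\CC(Q)$, two extreme-point queries give $\alpha$ and $\beta$. Expanding~\eqref{eq:123} gives four conjunctions. Whether some $q$ satisfies a given conjunction is a quadrant emptiness query on the corresponding multiset. The total time is $O(\log^2 n)$.
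\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:123}]
$(\Longrightarrow)$ Let $(p,q,r)$ be a copy in $Q$. If $p\in S$, then $\lambda_S(q)\ge p.x\ge a$. Otherwise $p$ is below $S$, and $\alpha\le p.x<q.x$. This gives the first clause, and the second follows symmetrically from $r$.

$(\Longleftarrow)$ The first clause provides a point $p$ below and to the left of $q$ with $p.x\ge a$ and $p.y\ge c$, namely $\prv_S(q)$ or the point defining $\alpha$. Symmetrically, the second provides a point $r$ above and to the right of $q$ with $r.x\le b$ and $r.y\le d$. Then $(p,q,r)$ is a copy of $123$ in $Q$.
\end{proof}

\begin{thebibliography}{BCKO08}

\bibitem[BBL98]{BBL98}
P.~Bose, J.~F. Buss, and A.~Lubiw.
Pattern matching for permutations.
\emph{Information Processing Letters}, 65(5):277--283, 1998.

\bibitem[BCKO08]{BCKO08}
M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
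Springer, third edition, 2008.

\bibitem[BE26]{BE26}
O.~Ben-Eliezer and T.~Even.
Range queries for permutation pattern matching: Separations, equivalences, and applications.
arXiv:2610.25467, 2026.

\bibitem[BMS26]{BMS26}
O.~Ben-Eliezer, S.~Mitrovi\'c, and P.~Srivastava.
Approximate counting of permutation patterns.
In \emph{SODA}, 2026. arXiv:2411.04718.

\bibitem[BS18]{BS18}
S.~W. Bae and M.~Smid.
Closest-pair queries in fat rectangles.
arXiv:1809.10531, 2018.

\bibitem[Cla01]{Cla01}
A.~Claesson.
Generalized pattern avoidance.
\emph{European Journal of Combinatorics}, 22(7):961--971, 2001. arXiv:math/0011235.

\bibitem[GBT84]{GBT84}
H.~N. Gabow, J.~L. Bentley, and R.~E. Tarjan.
Scaling and related techniques for geometry problems.
In \emph{STOC}, pages 135--143, 1984.

\bibitem[GG26]{GG26}
F.~di~Gravina and F.~D. Di~Gregorio.
Deterministic algorithms for range LIS and its relatives.
arXiv:2611.40031, 2026.

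\bibitem[GM14]{GM14}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{SODA}, pages 82--101, 2014.

\bibitem[KR26]{KR26}
Karthik~C.~S. and S.~Rahul.
Range longest increasing subsequence and its relatives.
In \emph{ITCS}, 2026. arXiv:2404.04795.

\bibitem[XLRJ17]{XLRJ17}
J.~Xue, Y.~Li, S.~Rahul, and R.~Janardan.
New bounds for range closest-pair problems.
arXiv:1712.09749, 2017.

\end{thebibliography}

\end{document}
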